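# A short proof of existence and uniqueness of the Schrödinger–Newton ground state in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Choquard, Stubbe and Vuffray proved that the radial Schrödinger–Newton system has exactly one normalized ground state in every real dimension $d>0$, and that it solves the Lane–Emden equation when $d\ge 6$. We give a short proof that uses only calculus and the basic theory of initial value problems. Existence is obtained without constructing a sign-changing solution and without estimates for large data. Uniqueness follows from one application of the mean value theorem on a finite interval, so no decay rate or integrability is needed.

## 1. Introduction

Fix a real number $d>0$ and write
$$Ly=y''+\frac{d-1}{r}\,y'=r^{1-d}\,(r^{d-1}y')'.$$
Consider the problem
$$Lu=(V-1)u,\qquad LV=u^2,\qquad u(0)=u_0>0,\quad u'(0)=V(0)=V'(0)=0. \tag{1}$$
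Solutions are regular, that is, $C^2$ up to $r=0$. A *ground state* is a solution on $[0,\infty)$ whose first component is positive and tends to $0$ at infinity.

**Theorem** (Choquard–Stubbe–Vuffray [4, Theorem 1.1]). *For every $d>0$, exactly one value of $u_0$ gives a ground state of (1). This ground state satisfies $u'<0$ on $(0,\infty)$. If $d\ge6$, then $u=1-V$ and*
$$Lu=-u^2,\qquad u(0)=1,\quad u'(0)=0.$$
*If $d=6$, then $u(r)=(1+r^2/24)^{-2}$.*

### Previous proofs

For $d=3$, existence and uniqueness go back to Lieb [9], and an ODE treatment was given by Tod and Moroz [13]. The case $d=1$ is in [3]. The only proof I know that covers all $d>0$ is that of [4]. Later proofs treat parts of this range or related systems.

* Uniqueness in the class $H^1$ is proved for $d=3,4,5$ in [8, 7, 1], using the spectral theory of Schrödinger operators. These cases also follow from the recent uniqueness theorem of Fan, Li and Zhang [5] for general Choquard equations, proved by nondegeneracy and continuation.
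* Stubbe [11] and Stubbe and Vuffray [12] treat low dimensions and allow angular momentum. As in [4], their uniqueness proofs use exponential decay to show that a Wronskian vanishes at infinity.
* The closest argument to ours is Ficek's [6], for the system with a harmonic trap and $d\ge6$. He fixes $u(0)$, shoots in the central value of the potential, and compares two solutions through their quotient. His existence proof uses a Pohozaev identity for the system and a Bessel limit. His uniqueness proof ends by using square integrability, which the trap supplies. Without the trap, the ground state is not square integrable for $d>6$.

### What is new

The theorem is not new. The contribution is two simplifications of its proof.

1. **Uniqueness is proved on a finite interval.** After rescaling, two solutions that are positive and nonincreasing on $[0,2R]$ have shooting parameters within $2^dd/R^2$ of each other (Lemma 2). This replaces all asymptotic analysis and treats every $d$ in the same way.
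2. **The shooting takes place on a compact interval with two trivial endpoints.** At one end the potential is positive, so the solution increases. At the other end is the Lane–Emden solution, which decreases. We do not need to know whether any solution changes sign.

| Step | Proof in [4] | Proof here |
|---|---|---|
| One side of the shooting | Maximum principle for $u+V-1$ and a Riccati blow-up argument | Sign of an integrand |
| Other side of the shooting | Two-sided bounds on $V$, a lower bound on $u$, an integral estimate for large $u_0$ | Sign of an integrand |
| Uniqueness, once two solutions are ordered | Maximum principle for $u+V-V(\infty)$, a second Riccati argument, l'Hôpital's rule, exponential decay, limit of the Wronskian | Mean value theorem |
| $d\ge 6$ | Pohozaev function | The same |

The remaining ingredients are known. The shooting method is classical [2]. The observations in Lemma 1 and the ordering of solutions appear in [4]. The normalization (2) and the quotient form of the ordering are as in [6], where the quotient argument is itself credited to earlier work. Section 2.4 is the classical argument of Pohozaev [10], used as in [4]. All of these are proved below.

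## 2. Proof of the theorem

### 2.1. Normalization

Put $t=1/u_0$ and
$$f(r)=t\,u(\sqrt t\,r),\qquad W(r)=t\,\bigl(V(\sqrt t\,r)-1\bigr).$$
Then (1) is equivalent to
$$Lf=Wf,\qquad LW=f^2,\qquad f(0)=1,\quad W(0)=-t,\quad f'(0)=W'(0)=0. \tag{2}$$
We must show that exactly one $t>0$ gives a ground state of (2). Problem (2) also makes sense for $t=0$. Integrating once,
$$r^{d-1}f'(r)=\int_0^r s^{d-1}Wf\,ds,\qquad r^{d-1}W'(r)=\int_0^r s^{d-1}f^2\,ds. \tag{3}$$
In particular, $W$ is strictly increasing.

As in [4], we use the standard facts about such initial value problems. There is a unique maximal solution. It can be continued as long as it and its derivative stay bounded. It depends continuously on the initial data, in $C^1$ on compact subintervals of its interval of existence. The singular point $r=0$ causes no difficulty: the operator $g\mapsto\int_0^r\rho^{1-d}\int_0^\rho s^{d-1}g\,ds\,d\rho$ has norm $\varepsilon^2/(2d)$ on $C[0,\varepsilon]$, so the contraction principle applies for every $d>0$.

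**Lemma 1.** *Let $(f,W)$ be a maximal solution of (2).*

*(a) If $f>0$ on $[0,r_0]$ and $f'(r_0)\ge0$ for some $r_0>0$, then $f>0$ and $f'>0$ everywhere beyond $r_0$. In particular, every ground state has $f'<0$ on $(0,\infty)$.*

*(b) If $f>0$ and $f'\le0$ on the whole interval of existence, then $(f,W)$ is a ground state.*

*Proof.* (a) Since $W$ is strictly increasing and $f'(r_0)\ge0$, the first formula in (3) forces $W(r_0)>0$. So beyond $r_0$, as long as $f$ stays positive, $r^{d-1}f'$ is strictly increasing and hence $f'>0$. Therefore $f$ never reaches $0$.

(b) Since $0<f\le1$, the formulas (3) bound $W'$, then $W$, then $f'$ on bounded intervals. So the solution is global. Let $\ell=\lim_{r\to\infty}f(r)$. If $\ell>0$, then $W'\ge\ell^2r/d$, so $Wf\to+\infty$. By (3), $f'$ is then eventually positive, a contradiction. Hence $\ell=0$. ∎

### 2.2. Existence

Let $(f_t,W_t)$ be the maximal solution of (2), and set
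$$S=\{\,t\in[0,1]:\ f_t>0\text{ on }[0,r_0]\text{ and }f_t'(r_0)>0\text{ for some }r_0>0\,\}.$$
By continuous dependence, $S$ is open in $[0,1]$. The endpoints are decided by (3).

* For $t=0$ we have $W_0(r)>0$ for $r>0$, so $f_0'(r)>0$ for small $r>0$. Thus $0\in S$.
* For $t=1$ the solution is $(f_1,W_1)=(\theta,-\theta)$, where
$$L\theta=-\theta^2,\qquad\theta(0)=1,\quad\theta'(0)=0. \tag{4}$$
Since $r^{d-1}\theta'=-\int_0^r s^{d-1}\theta^2\,ds\le0$, we have $1\notin S$.

Hence $t_*=\sup S$ lies in $(0,1]$ and does not belong to $S$. Write $f=f_{t_*}$.

For $t\in S$, the function $f_t$ is positive wherever it is defined, by Lemma 1(a). Letting $t\to t_*$ in $S$ gives $f\ge0$. A zero of $f$ would then be a double zero of a nontrivial solution of the linear equation $Lf=W_{t_*}f$, which is impossible. So $f>0$. Since $t_*\notin S$, it follows that $f'\le0$. By Lemma 1(b), $t_*$ gives a ground state.

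### 2.3. Uniqueness

**Lemma 2.** *Let $(f,W)$ and $(g,Z)$ solve (2) with parameters $t+\delta$ and $t$, where $\delta>0$. If $f$ and $g$ are positive and nonincreasing on $[0,2R]$, then*
$$\delta\le\frac{2^d\,d}{R^2}.$$

*Proof.* Put $q=f/g>0$ and $D=Z-W$, so that $q(0)=1$ and $D(0)=\delta$. Integrating the identities $f\,Lg-g\,Lf=Dfg$ and $LD=g^2-f^2$ against $s^{d-1}\,ds$ gives
$$-r^{d-1}g(r)^2q'(r)=\int_0^r s^{d-1}g^2Dq\,ds,\qquad r^{d-1}D'(r)=\int_0^r s^{d-1}g^2(1-q^2)\,ds. \tag{5}$$
As long as $D>0$, the first formula shows that $q$ decreases from $1$, and then the second shows that $D$ increases. So $D$ never reaches $0$. Thus $q$ is decreasing and $D\ge\delta$ on all of $[0,2R]$.

By the mean value theorem there is $r\in(R,2R)$ with
$$-q'(r)=\frac{q(R)-q(2R)}{R}\le\frac{q(R)}R .$$
Divide the first formula in (5) by $g(r)^2$ and keep only the integral over $[0,R]$. On that interval $g\ge g(r)$, $D\ge\delta$ and $q\ge q(R)$. Therefore
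$$\delta\,q(R)\,\frac{R^d}{d}\ \le\ -r^{d-1}q'(r)\ \le\ \frac{(2R)^d}{R}\cdot\frac{q(R)}{R},$$
where we used $r^{d-1}=r^d/r\le(2R)^d/R$. Cancelling $q(R)R^d$ gives the claim. ∎

By Lemma 1(a), two ground states with different parameters would satisfy the hypotheses of Lemma 2 for every $R$. Its conclusion fails for large $R$. So the ground state is unique.

### 2.4. The case $d\ge6$

For the solution $\theta$ of (4), put
$$P(r)=r^d\bigl(3\theta'^2+2\theta^3\bigr)+2d\,r^{d-1}\theta\theta'.$$
By (4), the two summands have derivatives $r^{d-1}\bigl((6-3d)\theta'^2+2d\,\theta^3\bigr)$ and $2d\,r^{d-1}(\theta'^2-\theta^3)$. Hence
$$P(0)=0,\qquad P'=(6-d)\,r^{d-1}\theta'^2. \tag{6}$$

Let $d\ge6$, so that $P\le0$. Since $\theta'(r)<0$ for $r>0$, at a zero of $\theta$ we would have $P=3r^d\theta'^2>0$. So $\theta$ is positive, and $(\theta,-\theta)$ is a ground state by Lemma 1(b). By uniqueness, $t_*=1$. In the original variables this says $u_0=1$ and $u=\theta=1-V$.

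Finally, let $d=6$ and $y=1+r^2/24$. Then $(y^{-2})'=-\frac r6\,y^{-3}$, and
$$L(y^{-2})=-y^{-3}+\frac{r^2}{24}\,y^{-4}=-y^{-4}.$$
So $y^{-2}$ solves (4), and $u=y^{-2}$. This completes the proof of the theorem. ∎

## 3. Two complements

Neither of these is needed for the theorem.

**An error bound for shooting.** Let $u_*=1/t_*$ be the central value of the ground state. Suppose that the solution $u$ of (1) with central value $u_0$ is positive and nonincreasing on $[0,\rho]$. Lemma 2 with $2R=\sqrt{u_0}\,\rho$ gives
$$\left|\frac{u_0}{u_*}-1\right|\le\frac{2^{d+2}\,d}{\rho^2}.$$

**The dimension $6$ is critical.** Besides the theorem, [4] states that $u_*>1$ for $d<6$, and that the particle number is finite exactly when $d\le6$. These facts also follow quickly.

**Proposition.** *If $d<6$, then $u_*>1$ and the ground state $u$ decays exponentially. The integral $\int_0^\infty r^{d-1}u^2\,dr$ is finite if and only if $d\le6$.*

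*Proof.* If $\theta$ is global and $d\ne6$, then (6) shows that $|P|$ is strictly increasing. So $P$ cannot tend to $0$ along any sequence $r_n\to\infty$.

Let $d>6$, so that $u=\theta$. If the integral were finite, (3) would give $\theta'=O(r^{1-d})$ and hence $\theta=O(r^{2-d})$. Then $P\to0$, a contradiction. For $d=6$ the integral is finite by the explicit formula.

Let $d<6$, and suppose that $t_*=1$. Then $\theta$ is global, positive and decreasing, so (3) gives $-\theta'\ge r\theta^2/d$. Hence $\theta\le2d/r^2$. By the mean value theorem there are $r_n\in(n,2n)$ with $|\theta'(r_n)|\le2d/n^3$. Then $P(r_n)=O(n^{d-6})\to0$, a contradiction. So $t_*<1$, that is, $u_*>1$.

For the ground state $(f,W)$, the function $\phi=f+W$ satisfies $L\phi=f\phi$ and $\phi(0)=1-t_*>0$. It is therefore increasing, and $W\ge1-t_*-f$. Fix $0<\kappa<\sqrt{1-t_*}$. For $r$ beyond some $r_1$ we have $W>0$ and $Le^{-\kappa r}\le We^{-\kappa r}$. Choose $C>0$ so that $h=f-Ce^{-\kappa r}$ is negative at $r_1$. Since $Lh\ge Wh$, the function $h$ has no positive maximum in $(r_1,\infty)$. It tends to $0$, so $f\le Ce^{-\kappa r}$ there. ∎

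## References

1. A. K. Arora and S. Roudenko, *Global behavior of solutions to the focusing generalized Hartree equation*, Michigan Math. J. 71 (2022); arXiv:1904.05339.
2. H. Berestycki, P.-L. Lions and L. A. Peletier, *An ODE approach to the existence of positive solutions for semilinear problems in $\mathbb R^N$*, Indiana Univ. Math. J. 30 (1981), 141–157.
3. Ph. Choquard and J. Stubbe, *The one-dimensional Schrödinger–Newton equations*, Lett. Math. Phys. 81 (2007); arXiv:0707.0346.
4. Ph. Choquard, J. Stubbe and M. Vuffray, *Stationary solutions of the Schrödinger–Newton model — an ODE approach*, Differential Integral Equations 21 (2008), 665–679; arXiv:0712.3103.
5. S. Fan, G.-D. Li and J. Zhang, *Symmetry, uniqueness and nondegeneracy of positive solutions of the Choquard equation*, arXiv:2611.02980 (2026).
6. F. Ficek, *Schrödinger–Newton–Hooke system in higher dimensions. Part I: Stationary states*, arXiv:2104.00149 (2021).
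7. J. Krieger, E. Lenzmann and P. Raphaël, *On stability of pseudo-conformal blowup for $L^2$-critical Hartree NLS*, Ann. Henri Poincaré 10 (2009); arXiv:0808.2324.
8. E. Lenzmann, *Uniqueness of ground states for pseudorelativistic Hartree equations*, Anal. PDE 2 (2009), 1–27.
9. E. H. Lieb, *Existence and uniqueness of the minimizing solution of Choquard's nonlinear equation*, Stud. Appl. Math. 57 (1977), 93–105.
10. S. I. Pohozaev, *Eigenfunctions of the equation $\Delta u+\lambda f(u)=0$*, Soviet Math. Dokl. 6 (1965), 1408–1411.
11. J. Stubbe, *Bound states of two-dimensional Schrödinger–Newton equations*, arXiv:0807.4059 (2008).
12. J. Stubbe and M. Vuffray, *Bound states of the Schrödinger–Newton model in low dimensions*, Nonlinear Anal. 73 (2010), 3171–3178; arXiv:0812.2152.
13. P. Tod and I. M. Moroz, *An analytical approach to the Schrödinger–Newton equations*, Nonlinearity 12 (1999), 201–216.
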